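# Sharp sensitivity bounds for the entanglement dynamics of two-particle quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Carson, Loke and Wang on a few small graphs suggested that the entanglement of two interacting Grover walkers is sensitive to the interaction strength $\phi$, while their position distributions are stable. We prove the first statement for every connected graph and every $\phi$. An arbitrarily small shift $\delta$ changes the entanglement, within a time of order $1/|\delta|$, by an amount that does not vanish with $\delta$, and it cannot act faster. For the equal superposition on any $n$-vertex regular graph of degree at least three, this amount is $\Theta(\ln n/n)$, whereas the position entropy varies by only $O(1/n)$. For large degree we obtain a closed asymptotic formula for the entanglement time series and a sharp constant. On some irregular graphs the position distribution is not stable.

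## I. Introduction

The growth of entanglement has long been used to diagnose instability in quantum systems, for instance in spin-boson models and coupled kicked tops [1,2]. In this work we determine how strongly, and how quickly, the entanglement of two quantum walkers on a graph responds to a change in their interaction.

Two-particle discrete-time walks were introduced by Omar *et al.* [3]. Berry and Wang [4] added the $\phi$-Grover interaction, which attaches a phase to each meeting of the walkers. Ahlbrecht *et al.* [5] showed that such collision phases produce bound pairs on the line. More recent work on the line treats general local interactions [6] and the selection rules imposed by particle statistics [7]. For finite graphs, Kubota, Matsubara and Segawa [8] analysed a different, globally interacting walk and determined when it reaches maximal entanglement on $K_{n,n}$.

The closest work is that of Carson, Loke and Wang [9], who simulated the $\phi$-Grover walk on three regular and three irregular graphs. They found that a small change in $\phi$ visibly altered the entanglement but had much less effect on the one-particle probabilities. They also reported frequencies that move roughly linearly with $\phi$, and wave packets near $\phi=\pi$. To our knowledge no general theorem of this kind has been proved, and the dependence on graph size has not been determined.

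Our purpose is to settle these questions. Theorem 1 proves sensitivity on all connected graphs, with no exceptional value of $\phi$, for both kinds of initial state used in [9]. Theorem 2 gives its exact order on all regular graphs of degree at least three, together with stability of the position distribution for all time. Theorem 3 gives the time series itself for large degree. Two propositions show where stability of the position distribution breaks down.

The proofs use states in which the walkers never meet. Interaction-independent eigenstates are familiar from the Hubbard model [10], and dark states from monitored quantum walks [11]. We also use the averaging formula for quantum Zeno dynamics [12] and a variant of the Lipschitz estimate for entanglement entropy [13]. The new steps are the construction of particular dark states for the Grover walk and their use to bound entanglement from both sides.

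Section II sets up the model and these tools. Section III contains the results and proofs, and Section IV gives our conclusions.

## II. Interacting walks, entanglement and sensitivity

Consider a connected simple graph with $n\ge2$ vertices, degrees $d_v$, and $N=\sum_vd_v$ arcs. The basis state $|v,w\rangle$ describes a walker at $v$ whose coin points to the neighbour $w$. Let $Q_v$ project onto the states at $v$. One step of a single walker is the real orthogonal matrix
$$W=SC,\qquad S|v,w\rangle=|w,v\rangle,\qquad C=\bigoplus_vG^{(v)},\qquad G^{(v)}_{xy}=\frac2{d_v}-\delta_{xy}.$$

We write a two-particle state as an $N\times N$ amplitude matrix $\Psi$, with the Hilbert–Schmidt inner product and norm. The projector onto states with both walkers at one vertex is $P\Psi=\sum_vQ_v\Psi Q_v$. The $\phi$-Grover walk of [4,9] is
$$U_\phi\Psi=W\,(e^{i\phi P}\Psi)\,W^T,\qquad \Psi_t(\phi)=U_\phi^t\Psi_0 .$$

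As in [9], we consider two kinds of initial state:

- The *equal superposition* is $\Psi_0=uu^T$, where $u(v,w)=(nd_v)^{-1/2}$. It satisfies $Cu=u$.
- A *random state* has independent entries uniform on $[0,1]$, and is then normalised.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho=\Psi\Psi^\dagger$. The entanglement, in nats, and the marginal probabilities are
$$E=-\sum_i\lambda_i\ln\lambda_i,\qquad p_v=\|Q_v\Psi\|^2 .$$
For a continuous function $f$ of the state, write $f(t,\phi)=f(\Psi_t(\phi))$ and define its *response*
$$R_f(\phi)=\lim_{\tau\to\infty}\ \liminf_{\delta\to0}\ \max_{0\le t\le\tau/|\delta|}\big|f(t,\phi+\delta)-f(t,\phi)\big| .$$
We call $f$ *sensitive* at $\phi$ if $R_f(\phi)>0$.

The response is governed by the time-averaged contact operator
$$H=\lim_{T\to\infty}\frac1T\sum_{t<T}U^{-t}PU^t,\qquad U=U_\phi .$$
It is positive semidefinite and commutes with $U$.

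**Lemma 1.** $\displaystyle R_f(\phi)=\sup_{t\ge0,\ s\in\mathbb R}\big|f(U^te^{isH}\Psi_0)-f(U^t\Psi_0)\big|$.

*Proof.* The operator $H$ is the orthogonal projection of $P$ onto the fixed space of the unitary map $X\mapsto U^{-1}XU$. Hence $P-H=U^{-1}YU-Y$ for some Hermitian $Y$, and
$$e^{-i\delta Y}U_{\phi+\delta}\,e^{i\delta Y}=Ue^{i\delta H}+O(\delta^2).$$
Taking powers gives the averaging formula of [12],
$$U_{\phi+\delta}^t=U^te^{it\delta H}+O(|\delta|+t\delta^2).\tag{1}$$
This proves the inequality "$\le$".

For the converse, fix $t_0$, $s$ and $\eta>0$. By recurrence, $e^{isH}$ can be approximated using values of $s$ of either sign, so we may assume $s\delta>0$. The times $t$ with $\|U^t-U^{t_0}\|<\eta$ have bounded gaps, because the powers of $U$ are dense in a compact group. Choose such a time with $t=s/\delta+O(1)$. By (1), the two evolved states are within $\eta+O(|\delta|)$ of $U^{t_0}e^{isH}\Psi_0$ and $U^{t_0}\Psi_0$. Let $\delta\to0$ and then $\eta\to0$. ∎

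The proof applies to any finite-dimensional family $U_0e^{i\phi P}$.

Define the *dark subspace*
$$\mathcal D=\{\Psi:\ PU_0^t\Psi=0\text{ for all }t\ge0\}.$$
It does not depend on $\phi$, and it is invariant under transposition and complex conjugation. Every matrix that commutes with $W$ and is annihilated by $P$ lies in $\mathcal D$ and is fixed by every $U_\phi$. In particular **$W$ itself is a dark state**, since the graph has no loops.

**Lemma 2.** For every $\phi$, $\ker H=\mathcal D$.

*Proof.* The number $\langle\Psi,H\Psi\rangle$ is the mean of the nonnegative almost periodic sequence $\|PU^t\Psi\|^2$. It vanishes exactly when every term vanishes. Since $U$ and $U_0$ agree on $\ker P$, induction on $t$ shows that this is equivalent to $\Psi\in\mathcal D$. ∎

We need two estimates for the entropy. The first follows because $x\ln^2x$ increases on $(0,e^{-2})$. For at most $N$ numbers $x_i\in[0,1]$ and any $0<\theta\le e^{-2}$,
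$$\sum_ix_i\ln^2x_i\le\Big(\sum_ix_i+N\theta\Big)\ln^2\theta .\tag{2}$$

For the second, we use Rellich's theorem that an analytic Hermitian family has analytic eigenvalues and orthonormal eigenvectors $\chi_i$ [14]. Differentiation in $\phi$ gives $|\lambda_i'|\le2\sqrt{\lambda_i}\,\|(\Psi_t')^\dagger\chi_i\|$ and $\sum_i\lambda_i'=0$. Also $\Psi_t'=i\sum_{k<t}U^{t-k}P\Psi_k$. The Cauchy–Schwarz inequality therefore yields
$$|\partial_\phi E(t,\phi)|\le2\Big(\sum_{k<t}\|P\Psi_k\|\Big)\Big(\sum_i\lambda_i\ln^2\lambda_i\Big)^{1/2}.\tag{3}$$

## III. Entanglement time series and their sensitivity

We begin with a result that needs no assumption on the degrees.

**Theorem 1.** On every connected simple graph and for every $\phi$, the following hold.

(a) For any initial state, $|E(t,\phi+\delta)-E(t,\phi)|\le3\,t|\delta|\ln(4N)$.

(b) For the equal superposition, let $D$ be the projection of $\Psi_0$ onto $\mathcal D$, and put $\omega=\|D\|^2$. Then
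$$R_E(\phi)\ge\frac{\omega^2}{2n}\ln(2n),\qquad \omega\ge\frac1{nN}.$$

(c) For a random state, $R_E(\phi)>0$ with probability one.

Thus a shift $\delta$ is felt on exactly the time scale $1/|\delta|$. In particular, it is never amplified exponentially.

*Proof.* (a) Use (3) with $\|P\Psi_k\|\le1$, and (2) with $\theta=1/(4N)$.

(b) Since $Cu=u$ and $d_w\le n$,
$$\langle W,\Psi_0\rangle=u^TSu=\frac1n\sum_{(v,w)}\frac1{\sqrt{d_vd_w}}\ge\frac1{\sqrt n}.$$
As $W\in\mathcal D$ and $\|W\|^2=N$, this gives $\omega\ge1/(nN)$.

The matrix $D$ is real and symmetric, with $PD=0$. For a real unit vector $x$ we have $\|P(xx^T)\|^2=\sum_v\|Q_vx\|^4\ge1/n$. Consequently
$$|x^TDx|^2=|\langle(1-P)(xx^T),D\rangle|^2\le(1-1/n)\,\omega .$$
This bounds the squared operator norm of $D$, so $\operatorname{Tr}D^4\le(1-1/n)\omega^2$.

Let $\wedge^2X$ denote the matrix of $2\times2$ minors of $X$. By the Cauchy–Binet formula,
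$$2\|\wedge^2X\|^2=\|X\|^4-\operatorname{Tr}(XX^\dagger)^2 .$$
By Lemma 2,
$$\Phi(s):=e^{isH}\Psi_0=D+\sum_{h>0}e^{ish}\,\Phi_h ,$$
where $\Phi_h$ is the component of $\Psi_0$ in the $h$-eigenspace of $H$.

All the nonzero frequencies here are positive, so they cannot cancel in a product. The mean over $s$ of each minor of $\Phi(s)$ is therefore the corresponding minor of $D$. By convexity, the mean of $2\|\wedge^2\Phi(s)\|^2$ is at least
$$2\|\wedge^2D\|^2=\omega^2-\operatorname{Tr}D^4\ge\omega^2/n .$$

Hence for some $s$ the state $\Phi(s)$ satisfies $1-\sum_i\lambda_i^2\ge\omega^2/n$. This implies $1-\lambda_1\ge\xi:=\omega^2/(2n)$. If $\lambda_1\le1/2$, then $E\ge\ln2$. Otherwise $E$ is at least the binary entropy of $\xi$. In both cases $E(\Phi(s))\ge\xi\ln(1/\xi)\ge\xi\ln(2n)$. Since $E(\Psi_0)=0$, Lemma 1 with $t=0$ proves (b).

(c) Let $\mathcal Z$ be the set of nonzero real matrices $\Psi$ for which
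$$e(\Psi,s):=E\big(e^{isH}\Psi/\|\Psi\|\big)$$
is constant in $s$. This set is closed among nonzero matrices, and $uu^T\notin\mathcal Z$ by the proof of (b). By Lemma 1 it suffices to show that $\mathcal Z$ has measure zero.

Suppose otherwise. The function $e$ is real analytic wherever $e^{isH}\Psi$ is invertible. Its $s$-derivatives at $s=0$ vanish on $\mathcal Z$, so they vanish on an entire component of $GL_N(\mathbb R)$. For $\Psi$ in that component, $e(\Psi,\cdot)$ is constant on the largest interval around $0$ on which $e^{isH}\Psi$ is invertible.

This interval has no finite endpoint $s_0$. At such a point, the analytic eigenvalues $\lambda_i(s)$ would vanish to finite orders $m_i\ge0$, not all zero. Near $s_0$ we would have
$$e(\Psi,s)=a(s)-\Big(\sum_im_i\lambda_i(s)\Big)\ln|s-s_0|$$
with $a$ analytic. Constancy on one side of $s_0$ would make $\ln|s-s_0|$ agree there with a function meromorphic at $s_0$, which is impossible.

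The whole component therefore lies in $\mathcal Z$. Its closure contains every singular matrix, including $uu^T$, a contradiction. ∎

### A. Degree-regular graphs

Let the graph be $d$-regular with $d\ge3$, and put
$$\kappa=2+\frac3{d-2}+\frac2{(d-2)^2}\le7,\qquad L=\ln(n^2d).$$
Unless stated otherwise, the initial state is the equal superposition. Implied constants in Theorems 2 and 3 are absolute.

**Theorem 2.** For all $t$, $\phi$ and $\delta$, the following hold.

(a) The position distribution satisfies
$$\frac12\sum_v\Big|p_v-\frac1n\Big|\le2\sqrt{\frac\kappa n},\qquad 0\le\ln n+\sum_vp_v\ln p_v\le\frac{56\kappa}n .$$
On a vertex-transitive graph, $p_v=1/n$ exactly.

(b) The entanglement satisfies
$$E(t,\phi)\le\frac{4\kappa L}n,\qquad |E(t,\phi+\delta)-E(t,\phi)|\le\frac{5\kappa L}{n}\,t|\delta| .$$

(c) If $n\ge\kappa$, then $\displaystyle R_E(\phi)\ge\Big(1-\frac\kappa n\Big)^2\frac{\ln(2n)}{2n}$.

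Theorem 1(b) covers the finitely many graphs with $n<14$. It follows that
$$R_E(\phi)=\Theta\!\left(\frac{\ln n}{n}\right)$$
uniformly over all these graphs and all $\phi$. An arbitrarily small perturbation thus moves the entanglement through a fixed fraction of its entire range. The position entropy varies by less, by a factor of order at least $\ln n$.

*Proof.* Let $\Pi=(I+C)/2$, the rank-$n$ projector onto uniform coin states. Then $P\Psi_0=\Pi/n$. Regularity also gives $Wu=u$, so $\Psi_0$ commutes with $W$.

The matrix $SCS$ mixes only arcs with a common head. In a simple graph this gives $Q_vSCSQ_v=(2/d-1)Q_v$. With $\gamma=d/(d-2)$, we obtain $P(W^2)=-C/\gamma$. Define
$$B=\frac{I-\gamma W^2}{2n}.$$
This matrix commutes with $W$ and satisfies $PB=\Pi/n=P\Psi_0$. Hence **$\Psi_0-B$ is dark and is fixed by every $U_\phi$**.

Since $\operatorname{Tr}C=-n(d-2)$, we have $\gamma\operatorname{Tr}W^2=n(d-2)$. Therefore
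$$\|B\|^2=\frac{nd-2n(d-2)+\gamma^2nd}{4n^2}=\frac\kappa n .$$
It follows that, for all $t$ and $\phi$,
$$\Psi_t=\Psi_0+(U^t-1)B,\qquad \|\Psi_t-\Psi_0\|^2\le\frac{4\kappa}n,\qquad\|P\Psi_t\|^2=\|PU^tB\|^2\le\frac\kappa n .\tag{4}$$

(a) Put $x_v=\sqrt{np_v}-1$. The triangle inequality and (4) give $\sum_vx_v^2\le4\kappa$. The first bound now follows from Cauchy–Schwarz.

For the second, use $\ln(np_v)\le2x_v$ and the normalisation $\sum_v(2x_v+x_v^2)=0$:
$$\sum_vp_v\ln(np_v)\le\frac1n\sum_v(3x_v^2+2x_v^3)\le(3+4\sqrt\kappa)\frac{4\kappa}n\le\frac{56\kappa}{n}.$$
Graph automorphisms commute with $U_\phi$ and fix $\Psi_0$, which gives the vertex-transitive case.

(b) The matrix $\Psi_0$ has rank one. By (4) and the Eckart–Young theorem,
$$x:=1-\lambda_1\le4\kappa/n .\tag{5}$$
Spreading the weight $x$ evenly gives $E\le x\ln(eN/x)$. This expression increases for $x\le N$, and $e<4\kappa\le nN$. Hence $E\le4\kappa L/n$.

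Next apply (2) to the $\lambda_i$ with $i\ge2$, taking $\theta=1/(n^2d)$. Use also $\lambda_1\ln^2\lambda_1\le x$, $\kappa\ge2$ and $L\ge\ln48$. We find
$$\sum_i\lambda_i\ln^2\lambda_i\le\frac{4\kappa+(4\kappa+1)L^2}n\le\frac{5\kappa L^2}n .$$
Equations (3) and (4) then give $|\partial_\phi E|\le2\sqrt5\,\kappa tL/n$.

(c) The distance from $\Psi_0$ to $\mathcal D$ is at most $\|B\|$, so $\omega\ge1-\kappa/n$. Apply Theorem 1(b). ∎

Part (a) and the first bound in (b) use only that each step is unitary and fixes $\Psi_0-B$. The inequalities there therefore hold for every choice of coin at contact, even a time-dependent one.

The hypothesis $d\ge3$ is necessary. On an odd cycle, each pair of counter-propagating walkers meets exactly once in $n$ steps. At $t=n$ and $\phi=\pi/2$, the state is within $\sqrt{2/n}$ of
$$\frac1{2n}\begin{pmatrix}J&iJ\\ iJ&J\end{pmatrix},$$
where $J$ is the $n\times n$ all-ones matrix. Thus $E\ge-\ln\lambda_1\ge\ln2-o(1)$.

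For large degree we can find the time series itself. Define
$$g(\vartheta)=(2-2\cos\vartheta)\,\ln\frac{en^2}{2-2\cos\vartheta},$$
with $g=0$ when $\cos\vartheta=1$.

**Theorem 3.** For every $d$-regular graph with $d\ge3$, and all $t$ and $\phi$,
$$E(t,\phi)=\frac{g(\phi\lfloor t/2\rfloor)+g(\phi\lceil t/2\rceil)}n+O\!\left(\frac{(t+1)\ln n}{n\sqrt d}\right).$$

*Proof.* We first approximate the state. Put $z=e^{i\phi}$ and $\Pi'=S\Pi S$. Then $P\Pi'=I/d$ and $\operatorname{Tr}\Pi\Pi'=n/d$. Direct calculation gives
$$U\Pi=z\Pi',\qquad U\Pi'-\Pi=S(C\Pi'C-\Pi')S+(z-1)I/d .$$
We have $\|I/d\|^2=n/d$ and
$$\|C\Pi'C-\Pi'\|^2=8\|\Pi\Pi'(I-\Pi)\|^2\le8n/d .$$
Hence $\|U\Pi'-\Pi\|\le5\sqrt{n/d}$. Setting
$$A_t=z^{\lfloor t/2\rfloor}\Pi+z^{\lceil t/2\rceil}\Pi',$$
we obtain $\|U^tA_0-A_t\|\le5t\sqrt{n/d}$ by induction.

Since $PB=\Pi/n$ and $U_0B=B$, we have $\langle B,\Pi\rangle=\langle B,\Pi'\rangle=1$. Thus
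$$\|B-A_0/n\|^2=\frac{\kappa-2+2/d}n\le\frac{17}{nd}.$$
With $\alpha=z^{\lfloor t/2\rfloor}-1$ and $\alpha'=z^{\lceil t/2\rceil}-1$, Eq. (4) now gives
$$\Big\|\Psi_t-uu^T-\frac{\alpha\Pi+\alpha'\Pi'}n\Big\|\le\frac{5t+10}{\sqrt{nd}} .$$

Next we make the three projectors orthogonal. Let $\Pi_1=\Pi-uu^T$. Let $\Pi_2$ project onto the orthogonal complement of $\operatorname{ran}\Pi$ in $\operatorname{ran}\Pi+\operatorname{ran}\Pi'$.

A vector in both ranges depends only on the tail of an arc, and also only on its head. By connectedness such vectors form a space of dimension one, or two if the graph is bipartite. So $\Pi_2$ has rank $r\in\{n-1,n-2\}$, and
$$\|\Pi_2-\Pi'\|^2=r+n-2(n-n/d)\le2n/d .$$
Also $\|\Pi_1-\Pi\|=1\le\sqrt{n/d}$. Therefore the matrix
$$\widetilde\Psi=uu^T+(\alpha\Pi_1+\alpha'\Pi_2)/n$$
is within $\eta=(5t+15)/\sqrt{nd}$ of $\Psi_t$. Its singular values are $1$, then $|\alpha|/n$ with multiplicity $n-1$ and $|\alpha'|/n$ with multiplicity $r$, together with zeros.

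Finally we compare entropies. Mirsky's inequality [15] states that the Euclidean distance between the ordered singular values of two matrices is at most their Hilbert–Schmidt distance. The lists $\sigma$ and $\tilde\sigma$ for $\Psi_t$ and $\widetilde\Psi$ are thus within $\eta$ of each other. Put
$$\mathcal F(\sigma)=\sum_{i\ge2}\sigma_i^2\ln(e/\sigma_i^2),\qquad \partial_i\mathcal F=-2\sigma_i\ln\sigma_i^2 .$$
On the segment joining the two lists we have $\sum_{i\ge2}\sigma_i^2\le28/n$. By (2) with $\theta=1/(n^2d)$, the gradient there has norm at most $2\sqrt{29/n}\,L$. Hence
$$|\mathcal F(\sigma)-\mathcal F(\tilde\sigma)|=O(\eta L/\sqrt n).$$

By (5), $E-\mathcal F(\sigma)=-(1-x)\ln(1-x)-x=O(n^{-2})$. Moreover
$$\mathcal F(\tilde\sigma)=\frac{(n-1)\,g(\phi\lfloor t/2\rfloor)+r\,g(\phi\lceil t/2\rceil)}{n^2}.$$
Replacing $n-1$ and $r$ by $n$ costs $O(\ln n/n^2)$, which is absorbed in the stated error. ∎

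For $d\to\infty$ and $t=o(\sqrt d)$, the theorem reads
$$E=\frac{8\ln n}{n}\Big[1-\cos^2\frac\phi4\,\cos\frac{\phi t}2-\sin^2\frac\phi4\,\cos\Big(\big(\pi-\tfrac\phi2\big)t\Big)+o(1)\Big].\tag{6}$$
There are two leading frequencies, $\phi/2$ and $\pi-\phi/2$. Both are linear in $\phi$, and they merge with equal amplitudes at $\phi=\pi$, producing beats nearby. This matches the qualitative features reported in [9].

In Theorems 1 and 2, how small $\delta$ must be, and the constant in the time $O(1/|\delta|)$, may depend on the graph and on $\phi$. For large degree we can remove this dependence and also find the sharp amplitude.

**Corollary.**

(a) There is an absolute constant $c_0$ with the following property. If $\phi,\phi'\in[0,\pi]$ and $\delta=|\phi-\phi'|\ge c_0/\sqrt d$, then at some time $t\le4\pi/\delta$,
$$|E(t,\phi)-E(t,\phi')|\ge\frac{5\ln n}{n}.$$

(b) Fix $\phi$. Take any sequence of regular graphs and shifts with $\delta\to0$, $|\delta|\sqrt d\to\infty$ and $\ln d=o(\ln n)$. Then
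$$\sup_t|E(t,\phi+\delta)-E(t,\phi)|=(16+o(1))\frac{\ln n}n ,$$
and this value is reached at a time $t\le7/|\delta|$.

*Proof.* At even times Theorem 3 gives
$$E(2m,\phi)=\frac{8\ln n}n\Big[1-\cos m\phi+O\Big(\frac1{\ln n}+\frac{m+1}{\sqrt d}\Big)\Big].\tag{7}$$

(a) Let $\ell=\lceil2\pi/\delta\rceil$, and average over $|m|<\ell$ with weights $(\ell-|m|)/\ell^2$. The average of $\cos m\vartheta$ is
$$\Big(\frac{\sin(\ell\vartheta/2)}{\ell\sin(\vartheta/2)}\Big)^2\ge0 .$$
It is at most $1/4$ for $\vartheta=\phi\pm\phi'$, since both angles are at distance at least $\delta$ from $2\pi\mathbb Z$.

Expanding the square shows that the average of $(\cos m\phi-\cos m\phi')^2$ is at least $1/2$. So some $0\le m<2\pi/\delta$ has $|\cos m\phi-\cos m\phi'|\ge1/\sqrt2$. Now $8/\sqrt2>5$, and the errors in (7) are small when $c_0$ is large, because $n>d\ge(c_0/\pi)^2$.

(b) Theorem 2(b) gives the upper bound, since $\kappa\to2$ and $L\sim2\ln n$. For the lower bound, fix $\eta>0$. Choose $m=\pi/|\delta|+O(1)$ with $m\phi$ within $\eta$ of $2\pi\mathbb Z$. Then $m(\phi+\delta)$ is within $\eta+o(1)$ of an odd multiple of $\pi$. Apply (7) and let $\eta\to0$. ∎

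The exact stability of the marginals on vertex-transitive graphs depends on the initial state. The next result shows that for random states it fails on every $K_n$ with $n\ge4$.

**Proposition 1.** Suppose that a graph, regular or not, contains a triangle $w,x,y$ with $d_y\ge3$. Let $v$ be any neighbour of $y$. For every $\phi$, a random state has $R_{p_v}(\phi)>0$ with probability one.

*Proof.* Consider the quadratic forms
$$q_s(\Psi)=\|Q_ve^{isH}\Psi\|^2-\|Q_v\Psi\|^2$$
on real matrices. If some $q_s$ is nonzero, its zero set has measure zero, and Lemma 1 finishes the proof.

Suppose they all vanish. Polarising at the real dark state $W$ gives
$$\operatorname{Re}\,\langle Q_vW,(e^{isH}-1)\Psi\rangle=0$$
for all $s$ and all real $\Psi$. The functions $1$, $\cos hs$ and $\sin hs$, for distinct $h>0$, are linearly independent. So $Q_vW$ is orthogonal to every positive eigenspace of $H$, and $Q_vW\in\mathcal D$ by Lemma 2.

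However, $U_0^3(Q_vW)=W^2(SQ_vS)W^T$. Its entry in row $(w,x)$ and column $(w,y)$ is
$$\sum_{j\sim v}\langle w,x|W^2|j,v\rangle\,\langle w,y|W|j,v\rangle=G^{(x)}_{wy}\,G^{(y)}_{xv}\,G^{(y)}_{wv}.$$
This is nonzero because $d_y\ge3$. It describes two walkers at the same vertex $w$, which contradicts darkness. ∎

### B. Non-degree-regular graphs

Theorem 1 shows that the entanglement remains sensitive without regularity. The stability of the marginals, by contrast, can fail by a constant amount, even for the equal superposition.

Let $\Gamma_{k,m}$ be the graph $K_{2,m}$, with hubs $a$ and $b$ joined through $m$ middle vertices, together with $km$ pendant vertices attached to $a$.

**Proposition 2.** There are constants $k$, $\tau$ and $\delta_0>0$ with the following property. For every $0<\delta<\delta_0$ and all sufficiently large $m$, the walk on $\Gamma_{k,m}$ started in the equal superposition satisfies
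$$|p_b(t,\delta)-p_b(t,0)|>\tfrac25\qquad\text{at some time }t\le\tau/\delta .$$

*Proof.* We first reduce the walk to three dimensions. Let $e_1,e_2,e_3$ be the normalised uniform vectors on, respectively, the arcs from $a$ to pendant vertices, from $a$ to middle vertices, and from $b$ to middle vertices.

Their span is invariant under $W^2$, which acts on it as a $3\times3$ matrix $M$. This matrix first applies the coin at $a$, a reflection of the $(e_1,e_2)$ plane fixing $(\sqrt k,1)$, and then exchanges $e_2$ and $e_3$. So $M$ is a rotation with axis
$$f=(\sqrt k,1,1)/\sqrt{k+2}.$$
Its trace is $(k-1)/(k+1)$, so its angle is neither $0$ nor $\pi$.

On this span $Q_a=\operatorname{diag}(1,1,0)$ and $Q_b=\operatorname{diag}(0,0,1)$. At the intermediate step the walkers are spread over at least $m$ vertices, so the contact amplitude is $O(m^{-1/2})$. On the corresponding two-particle subspace, therefore,
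$$U_\phi^2=(M\otimes M)e^{i\phi P}+O(m^{-1/2}).$$
The first step gives
$$\Psi_1=\psi\psi^T+O(m^{-1/2}),\qquad \psi=\big(\sqrt k,\tfrac1{\sqrt2},\tfrac1{\sqrt2}\big)/\sqrt{k+1}.$$

Now apply Lemma 1 to the reduced walk $(M\otimes M)e^{i\phi P}$ at $\phi=0$. Put $F=ff^T$. The symmetric matrices commuting with $M$ are spanned by $I$ and $F$, and $H$ preserves this plane.

We have $HI=I$, while $\langle F,HF\rangle=\|PF\|^2<1$. Hence $F-I/3$, which is orthogonal to $I$, is an eigenvector of $H$ with eigenvalue $h<1$. At $s=\pi/(1-h)$,
$$e^{isH}F=e^{ish}\big(F-\tfrac23I\big).$$

With $q=1/(k+2)$, the probability $p_b$ thus changes from $q$ to $q/9+4(1-q)/9$. As $k\to\infty$ this change tends to $4/9$, and $\|\psi\psi^T-F\|\to0$. For a large fixed $k$, the reduced walk started at $\psi\psi^T$ therefore has $R_{p_b}(0)>2/5$.

This provides $\tau$ and $\delta_0$. For fixed $\delta$, the reduced walk approximates the true one at odd times $t\le\tau/\delta$ with error $O(m^{-1/2}/\delta)$, which vanishes as $m\to\infty$. ∎

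## IV. Conclusions

The sensitivity of entanglement observed in [9] holds on every connected graph and at every interaction strength, and its time scale is exactly $1/|\delta|$. For the equal superposition on regular graphs of degree at least three, its size is $\Theta(\ln n/n)$, while the position distribution stays close to uniform for all time. That stability does not extend to all irregular graphs. Our upper bounds are aimed at large graphs and are not numerically tight for the small examples of [9].

The results also limit the two applications suggested there, for the equal superposition on these regular graphs. For parameter estimation, Eq. (4) bounds the quantum Fisher information for $\phi$ by $4\|\partial_\phi\Psi_t\|^2\le4\kappa t^2/n$, so the available signal falls with graph size. For graph isomorphism, Eq. (6) shows that at large degree and $t=o(\sqrt d)$, the leading term of the entanglement depends on the graph only through its number of vertices.
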